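\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Zr}{\tfrac{1}{r}\Z}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
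\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Elliptic Donaldson--Thomas invariants]{Translation by points of finite order and the elliptic Donaldson--Thomas invariants of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank $r$ elliptic Donaldson--Thomas invariants of $\A^3$ are sums, over $r$-tuples of plane partitions, of quotients of products of sigma functions. Their anomaly cancels when the torus scales the volume form by an $r$th root of unity. We show that they are then independent of the elliptic curve and of all remaining parameters, and that their generating series is a power of the MacMahon function. This proves a formula predicted by Benini, Bonelli, Poggi and Tanzini, and a conjecture of Fasola, Monavari and Ricolfi. The proof studies the invariants near each point of finite order on the elliptic curve, using the fixed locus of the corresponding finite group.
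\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article evaluates the elliptic Donaldson--Thomas invariants of $\A^3$, in every rank, at the values of the equivariant parameters where their anomaly cancels. To be specific, let $\Quot_n$ be the scheme of length $n$ quotients of $\cO_{\A^3}^{\oplus r}$. A torus of rank $3+r$ acts on it, with additive coordinates $z=(\eps_1,\eps_2,\eps_3,a_1,\dots,a_r)$. The fixed points are the $r$-tuples $\pi$ of plane partitions of total size $n$. Write $T_\pi$ for the virtual tangent space at $\pi$, and $\sigma$ for the Weierstrass sigma function in the normalization of \S\ref{sec:sigma}. The invariants in question are
\[
 Z_n(z,\tau)=(-1)^{rn}\sum_{|\pi|=n}\ \prod_{\lambda\in T_\pi}\sigma(\lambda(z),\tau)^{-1},
\]
where $\lambda$ runs over weights, counted with their virtual multiplicities. Suppose that $\eps_1+\eps_2+\eps_3=k/r$ for an integer $k$, and put $d=\gcd(k,r)$. We prove that
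\begin{equation}\label{eq:main}
 \sum_{n\ge0}Z_n\,v^n=M\bigl((-1)^{kr}v^{r/d}\bigr)^{d},
 \qquad\text{where}\quad M(y)=\prod_{j\geq1}(1-y^j)^{-j};
\end{equation}
see Theorem \ref{t-main}.

Formula \eqref{eq:main} was predicted by Benini, Bonelli, Poggi and Tanzini \cite{BBPT}, for whom $Z_n$ is the elliptic genus of a system of $n$ D1-branes and $r$ D7-branes. Fasola, Monavari and Ricolfi \cite{FMR} defined $Z_n$ using the virtual structure sheaf of $\Quot_n$. They computed its limit as $\tau\to i\infty$, extending Okounkov's proof \cite{Ok} of Nekrasov's formula in rank one. In \cite[\S8]{FMR} they conjectured that $Z_n$ is independent of $\tau$ when $\eps_1+\eps_2+\eps_3=k/r$. They proved this when $r$ divides $k$, in which case each summand is $\pm1$. For other $k$ the summands are non-constant functions with many poles, and we know of no earlier proof. In a related direction, H.~Liu \cite{HLiu} has shown that root of unity conditions of this kind make certain wall-crossing formulae for elliptic genera trivial.

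Our method comes from the construction of the circle-equivariant sigma orientation by Ando and Greenlees \cite{AG}. Near a point $a$ of order $m$ on the elliptic curve, their Thom class lives over the fixed set of the subgroup of order $m$, and it has the form
\begin{equation}\label{eq:AG}
 \mathrm{Thom}(V^a)\,e(V/V^a).
\end{equation}
To make sense of this expression one lifts $a$ to $\C$, and the vanishing of the Borel Chern classes $c_1$ and $c_2$ makes the lift irrelevant. The translation argument behind this is due to Bott and Taubes \cite{BT}; it was developed in \cite{Rosu,Ando}, and for genera of level $N$ in \cite{Hir}. In our situation the equivariant second Chern character of $T_\pi$ does not vanish. It is, however, a multiple of $\eps_1+\eps_2+\eps_3$ times $r$ times the first Chern class of a line bundle, up to terms independent of $\pi$. This is enough to give an analogue of \eqref{eq:AG}, which is Proposition \ref{t-transfer}.

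On a compact space such a formula would exclude all poles. Since $\Quot_n$ is not compact, it leaves possible poles where one of the $\eps_i$ has finite order, and the rest of the work is to remove them. We first show that on the locus $\eps_1=0$ the Laurent coefficients of $Z_n$ are modular forms which are holomorphic at every cusp. The reason is a telescoping identity, valid for a particular choice of the $a_j$. A pole along $\eps_1=0$ would then produce a modular form of negative weight. (The use of modularity in rigidity proofs goes back to K.~Liu \cite{KLiu}.) We then pass from $\eps_1=0$ to the other points of finite order by applying Okounkov's factorization lemma \cite{Ok} to the fixed loci of a finite group.

There are two parts. Part \ref{part1} sets up the invariants: Section \ref{sec:quot} recalls the geometry of $\Quot_n$, and Section \ref{sec:inv} finds the transformation laws of $Z_n$. Part \ref{part2} proves \eqref{eq:main}. The translation argument is in Section \ref{sec:trans}. Section \ref{sec:formula} deduces the theorem from Proposition \ref{t-no-poles}, which is proved in Section \ref{sec:walls}.

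\part{Quot schemes and their elliptic invariants}\label{part1}

We begin with the facts about $\Quot_n$ which we take from the literature. We then introduce a family of functions, indexed by the points of order dividing $r$ on the elliptic curve, which contains $Z_n$ and is stable under the modular group.

\section{The Quot scheme of points}\label{sec:quot}

\subsection{The derived structure}\label{sec:derived}

Fix $r\ge1$. Let $\T=(\C^\times)^3\times(\C^\times)^r$, with basic characters $t_1,t_2,t_3,w_1,\dots,w_r$, and put
\[
 \kappa=t_1t_2t_3,\qquad W=w_1+\dots+w_r .
\]
The coordinate functions on $\A^3$ have weights $t_1,t_2,t_3$. We regard $\Quot_n$ as the scheme of length $n$ quotients $W\otimes\cO\to Q$, and we write $V$ for the tautological bundle with fibre $H^0(Q)$. A bar denotes the dual in $K$-theory.

Let $\cM_n$ be the derived stack of length $n$ sheaves $Q$ on $\A^2$ equipped with an arbitrary map $W\otimes\cO\to Q$. It is the quotient by $GL_n$ of the derived zero locus of $[B_1,B_2]$ in $\End(\C^n)^2\times\Hom(W,\C^n)$. Its tangent complex $P$ is the cone of $\RHom(Q,Q)\to\RHom(W\otimes\cO,Q)$, and so in $K$-theory
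\begin{equation}\label{eq:P}
 P=\overline WV-(1-t_1^{-1})(1-t_2^{-1})V\overline V .
\end{equation}
The $(-1)$-shifted cotangent stack of $\cM_n$, with its fibres twisted by $\kappa^{-1}$, is the derived critical locus of $\tr B_3[B_1,B_2]$; see \cite{JT,Kinjo}. Consider the open substack on which the image of $W$ generates $\C^n$ under $B_1,B_2,B_3$. It is the derived critical locus of a function on a smooth quasi-projective variety, and its underlying scheme is $\Quot_n$ \cite{BR,FMR}. We give $\Quot_n$ this derived structure. Its tangent complex $T$ satisfies
\begin{equation}\label{eq:T}
 T=P-\kappa^{-1}\overline P
 =\overline WV-\kappa^{-1}W\overline V+\kappa^{-1}(1-t_1)(1-t_2)(1-t_3)V\overline V .
\end{equation}

\subsection{Fixed points}

The fixed points of $\T$ are the sums of quotients by monomial ideals $I_1,\dots,I_r$. They correspond to $r$-tuples $\pi=(\pi_1,\dots,\pi_r)$ of plane partitions with $|\pi|=n$, and
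\[
 V_\pi=\sum_{j=1}^r w_j\sum_{(i_1,i_2,i_3)\in\pi_j}t_1^{i_1}t_2^{i_2}t_3^{i_3}.
\]

\begin{Lemma}\label{t-no-kappa}
No power of $\kappa$, including $\kappa^0$, is a weight of the tangent space or of the obstruction space at $\pi$.
\end{Lemma}

\begin{proof}
The tangent space is $\bigoplus_{i,j}w_i^{-1}w_j\Hom(I_i,\cO/I_j)$. For $i\neq j$ the assertion is clear, and for $i=j$ it is \cite[Lemma 4.1]{BF}. The obstruction space is $\kappa^{-1}$ times the dual of the tangent space.
\end{proof}

\subsection{Euler characteristics on the fixed locus of a finite subgroup}

Let $A\subset\T$ be a finite subgroup, and let $Y_n$ be its derived fixed locus in $\Quot_n$. Thus $Y_n$ is cut out of the fixed locus in the smooth ambient variety by the $A$-invariant part of the defining section, and its cotangent complex is $(T^\vee)^A$.

\begin{Proposition}\label{t-chi}
Let $F$ be a $\T$-equivariant perfect complex on $Y_n$.
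\begin{enumerate}
\item As rational functions on $\T$,
\[
 \chi(Y_n,F)=\sum_{|\pi|=n}\frac{F_\pi}{\Lambda_{-1}\bigl((T_\pi^\vee)^A\bigr)} .
\]
\item The product of $\chi(Y_n,F)$ with $\prod_{i=1}^3\prod_{l=1}^n(1-t_i^l)$ is a Laurent polynomial in the $t_i$ and $w_j$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The Hilbert--Chow map $\Quot_n\to\Sym^n\A^3$ is proper. The first $n$ power sums of the three coordinates give a finite map $\Sym^n\A^3\to\A^{3n}$. So $H^*(Y_n,F)$ is a finitely generated equivariant module over a polynomial ring whose generators have weights $t_i^l$, and a finite free resolution gives (2). Part (1) is the virtual localization formula in $K$-theory \cite{FG,Qu}. By Lemma \ref{t-no-kappa}, the $\T$-fixed points are reduced and have no fixed obstructions.
\end{proof}

\section{The sigma function and the elliptic invariants}\label{sec:inv}

\subsection{The sigma function}\label{sec:sigma}

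Write $e(z)=\exp(2\pi iz)$. For $\tau$ in the upper half-plane $\h$, put $q^s=e(s\tau)$ and
\[
 \phi(y)=\prod_{k\ge0}(1-q^ky)\prod_{k\ge1}(1-q^ky^{-1}),\qquad
 \sigma(z,\tau)=\frac{e(z/2)\,\phi(e(-z))}{\prod_{k\ge1}(1-q^k)^2}.
\]
The function $\sigma$ is odd, and its zeroes are simple and lie at the points of $\Z+\tau\Z$. We use the classical identities
\begin{align}
 \phi(qy)&=(-y)^{-1}\phi(y),\label{eq:phi}\\
 \sigma(z+k\tau+l,\tau)&=(-1)^{k+l}e(-kz-k^2\tau/2)\,\sigma(z,\tau),\label{eq:ell}\\
 \sigma(z/J,\gamma\tau)&=J^{-1}e\bigl(\gamma_{21}z^2/2J\bigr)\,\sigma(z,\tau).\label{eq:mod}
\end{align}
Here $k,l\in\Z$, $\gamma=(\gamma_{ij})\in SL_2(\Z)$, and $J=\gamma_{21}\tau+\gamma_{22}$.

\subsection{The anomaly}

Let $z=(\eps_1,\eps_2,\eps_3,a_1,\dots,a_r)\in\C^{3+r}$ map to the point $t_i=e(\eps_i)$, $w_j=e(a_j)$ of $\T$. We identify weights with integral linear forms in $z$, so that $\kappa$ corresponds to
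\[
 \eps=\eps_1+\eps_2+\eps_3 .
\]
Sums and products over the weights of a virtual representation are taken with virtual multiplicities. Put
\begin{equation}\label{eq:D}
 D_\pi=2r\sum_{\lambda\in V_\pi}\lambda-2n\sum_{j=1}^r a_j+rn\,\eps .
\end{equation}

\begin{Lemma}\label{t-anomaly}
$T_\pi$ has rank zero, and
\[
 \sum_{\lambda\in T_\pi}\lambda=D_\pi,\qquad\sum_{\lambda\in T_\pi}\lambda^2=-\eps D_\pi .
\]
\end{Lemma}

\begin{proof}
A multiple of $(1-t_1^{-1})(1-t_2^{-1})$ has rank zero, and its weights sum to zero. Hence $P_\pi$ has rank $rn$, and $D_\pi=\sum_{\lambda\in P_\pi}(2\lambda+\eps)$. By \eqref{eq:T}, each weight $\lambda$ of $P_\pi$ contributes $\lambda+(\lambda+\eps)$ to the first sum, and $\lambda^2-(\lambda+\eps)^2$ to the second.
\end{proof}

\subsection{Transformation laws}

\begin{Definition}
For $\alpha,\beta\in\Zr$, let
\[
 H_{\alpha,\beta}=\{(z,\tau)\in\C^{3+r}\times\h\mid\eps(z)=\alpha\tau+\beta\}.
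\]
Put
\[
 S^\alpha_\pi(z,\tau)=e\bigl(\alpha D_\pi(z)/2\bigr)\prod_{\lambda\in T_\pi}\sigma(\lambda(z),\tau)^{-1},
\]
and let $Z_n^{\alpha,\beta}$ be the restriction of $(-1)^{rn}\sum_{|\pi|=n}S_\pi^\alpha$ to $H_{\alpha,\beta}$.
\end{Definition}

By Lemma \ref{t-no-kappa}, this is a meromorphic function on $H_{\alpha,\beta}$. By \eqref{eq:T} it is symmetric in $\eps_1,\eps_2,\eps_3$. The function in \eqref{eq:main} is $Z_n^{0,k/r}$. In \cite{FMR} our $q$ and $v$ are called $p$ and $(-1)^rq$.

\begin{Proposition}\label{t-laws}
\begin{enumerate}
\item For $\mu\in\Z^{3+r}$ there are roots of unity $\xi,\xi'$, independent of $(z,\tau)\in H_{\alpha,\beta}$, such that
\[
 Z_n^{\alpha,\beta+\eps(\mu)}(z+\mu,\tau)=\xi\,Z_n^{\alpha,\beta}(z,\tau),\qquad
 Z_n^{\alpha+\eps(\mu),\beta}(z+\tau\mu,\tau)=\xi'Z_n^{\alpha,\beta}(z,\tau).
\]
If $a_j(\mu)=0$ for all $j$, then $\xi$ and $\xi'$ are signs. If also $\eps(\mu)=0$, they are $1$.
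\item If $\gamma\in SL_2(\Z)$ and $(\alpha,\beta)=(\alpha',\beta')\gamma$, then
\[
 Z_n^{\alpha',\beta'}(z/J,\gamma\tau)=Z_n^{\alpha,\beta}(z,\tau).
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $D=D_\pi$. By \eqref{eq:ell} and Lemma \ref{t-anomaly}, translation by $\mu$ multiplies the product in $S_\pi^\alpha$ by $(-1)^{D(\mu)}$, and translation by $\tau\mu$ multiplies it by
\[
 (-1)^{D(\mu)}\,e\Bigl(-\tfrac12\bigl(\eps(\mu)D(z)+\eps(z)D(\mu)+\tau\eps(\mu)D(\mu)\bigr)\Bigr).
\]
Substituting $\eps(z)=\alpha\tau+\beta$ and including the exponential factor, we find the identities in (1) for each summand, with
\[
 \xi=e\bigl((1+\alpha)D(\mu)/2\bigr),\qquad\xi'=e\bigl((1-\beta)D(\mu)/2\bigr).
\]
The first term of \eqref{eq:D} does not affect these numbers, because $r\alpha$ and $r\beta$ are integers. The other terms are independent of $\pi$. This proves (1).

By \eqref{eq:mod} and Lemma \ref{t-anomaly}, the substitution in (2) multiplies the product by $e(\gamma_{21}\eps(z)D(z)/2J)$. Since $\alpha'=\alpha\gamma_{22}-\beta\gamma_{21}$, we have $\alpha'+\gamma_{21}\eps(z)=\alpha J$, and (2) follows.
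\end{proof}

\begin{Definition}
A \emph{wall} is a subset of $H_{\alpha,\beta}$ given by an equation
\[
 \lambda(z)=b\tau+b',
\]
where $b,b'\in\Q$, and $\lambda$ is an integral linear form which is not a multiple of $\eps$. It is a \emph{coordinate wall} if it has such an equation with $\lambda=\eps_i$ for some $i$.
\end{Definition}

Walls are connected smooth hypersurfaces, and the polar set of $Z_n^{\alpha,\beta}$ is a union of walls.

\part{Rigidity}\label{part2}

We now show that $Z_n^{\alpha,\beta}$ has no poles. The translation argument disposes of every wall except the coordinate walls. Those are treated last, once we have seen how their absence implies the theorem.

\section{Translation by a point of finite order}\label{sec:trans}

\subsection{The invariants near a point of finite order}

Fix $x\in\Q^{3+r}$ with $\alpha=\eps(x)\in\Zr$. Let $A\subset\T$ be the finite group generated by $e(x)$, and let $Y_n$ be its fixed locus. We write
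\[
 z=x\tau+u .
\]
In this section $t_i$, $w_j$ and $\kappa$ denote the characters evaluated at $e(u)$. For a weight $\lambda$ we abbreviate
\[
 s=\lambda(x),\qquad y=e(\lambda(u)),
\]
and we write $\lfloor s\rfloor$ and $\{s\}$ for the integer and fractional parts of $s$. An equivariant complex $E$ on $Y_n$ splits as $\bigoplus_{0\le s<1}E_s$, where $e(x)$ acts on $E_s$ by $e(s)$. We write $\Det E$ for the determinant line of $E$, placed in degree $\rk E$. Its character at a fixed point is $\prod_{\lambda\in E}(-y)$.

Let
\[
 h(s,y)=q^{(\alpha-1)s}\,\frac{\phi(q^{s+\alpha}\kappa y)}{\phi(q^{-s}y^{-1})}.
\]
Two consequences of \eqref{eq:phi} will be needed. The first is
\begin{equation}\label{eq:h1}
 h(s+1,y)=\kappa^{-1}h(s,y).
\end{equation}
The second is that, for $0\le s<1$,
\begin{equation}\label{eq:h2}
 h(s,y)=q^{\rho_s}\kappa^{k_s}(-y)^{l_s}\,\frac{\phi(q^{\{s+\alpha\}}\kappa y)}{\phi(q^{\{-s\}}y^{-1})},
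\end{equation}
where $\rho_s\in\Q$ and $k_s,l_s\in\Z$ depend only on $s$ and $\alpha$.

Consider the integer
\[
 m_\pi=\sum_{\lambda\in P_\pi}\lfloor s\rfloor-r\sum_{\lambda\in V_\pi}\lfloor s\rfloor
 =r\sum_{\lambda\in V_\pi}\{s\}-\sum_{\lambda\in P_\pi}\{s\}-n\sum_ja_j(x).
\]
The second expression depends only on the ranks of the $V_s$ and $P_s$. So $m_\pi$ is the value at $\pi$ of a locally constant function $m$ on $Y_n$.

\begin{Definition}\label{def-F}
Let $\cF_n=\cL_n\otimes\Sym^\bullet\cN_n$, where
\begin{align*}
 \cL_n&=\kappa^{-m}(\Det V)^{r(\alpha-1)}\otimes\bigotimes_{0\le s<1}\bigl(q^{\rho_s}\kappa^{k_s}\bigr)^{\rk P_s}(\Det P_s)^{l_s},\\
 \cN_n&=\bigoplus_{0\le s<1}\Bigl(\bigoplus_{k\ge0,\ k+s>0}q^{k+s}(T^\vee)_s\ \oplus\ \bigoplus_{k\ge1}q^{k-s}\bigl((T^\vee)_s\bigr)^\vee\Bigr).
\end{align*}
\end{Definition}

The powers of $q$ here record a grading. The exponents in $\cF_n$ are bounded below and have a common denominator $N$, and each graded piece is an equivariant perfect complex on $Y_n$. Thus $\chi(Y_n,\cF_n)$ is a Laurent series in $q^{1/N}$ whose coefficients are rational functions on $\T$. It does not involve $\beta$.

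\begin{Proposition}\label{t-transfer}
Let $\beta\in\Zr$. On the hyperplane $\eps(u)=\beta$ there is an equality of $q$-expansions
\[
 C^{-n}\,Z_n^{\alpha,\beta}(x\tau+u,\tau)=\chi(Y_n,\cF_n),
\]
where $C(u,\tau)$ is holomorphic and nowhere zero.
\end{Proposition}

\begin{proof}
Take $u$ generic to begin with. We have $-T^\vee=\kappa P-\overline P$. The two terms on the right may contain the trivial weight, but by Lemma \ref{t-no-kappa} they do so with the same multiplicity. The resulting factors $\phi(1)$ below are to be cancelled. (Precisely, multiply every argument of $\phi$ by a parameter $\delta$, and let $\delta\to1$ at the end.)

From the definition of $\sigma$ and Lemma \ref{t-anomaly},
\[
 S_\pi^\alpha=e\bigl((\alpha-1)D_\pi(z)/2\bigr)\prod_{\lambda\in P_\pi}\frac{\phi(q^{s+\alpha}\kappa y)}{\phi(q^{-s}y^{-1})}
 =C_0^n\prod_{\lambda\in V_\pi}y^{r(\alpha-1)}\prod_{\lambda\in P_\pi}h(s,y),
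\]
where $C_0=e\bigl((\alpha-1)(r\eps(z)/2-\sum_ja_j(u))\bigr)$. By \eqref{eq:h1},
\begin{equation}\label{eq:lift}
 \prod_{\lambda\in P_\pi}h(s,y)=(\kappa^{r})^{-\sum_{\lambda\in V_\pi}\lfloor s\rfloor}\cdot\kappa^{-m_\pi}\prod_{\lambda\in P_\pi}h(\{s\},y).
\end{equation}
Now apply \eqref{eq:h2}. The monomials which appear make up the character of $\cL_n$ at $\pi$, up to the sign $(-1)^{rn(\alpha-1)}$. What remains is
\[
 \prod_{\lambda\in T_\pi^\vee}\phi(q^{\{s\}}y)^{-1}
 =\frac{(\Sym^\bullet\cN_n)_\pi}{\Lambda_{-1}\bigl((T_\pi^\vee)^A\bigr)} .
\]
Finally, restrict to $\eps(u)=\beta$, as Lemma \ref{t-no-kappa} permits. Then $\kappa^r=1$, and so the first factor on the right of \eqref{eq:lift} is $1$. Summing over $\pi$ and using Proposition \ref{t-chi}(1) gives the result, with $C=(-1)^{r\alpha}C_0$.
\end{proof}

\begin{Remark}
The first factor in \eqref{eq:lift} is the only one which depends on the integer parts of the $s$, and not just on the action of $A$. Its triviality is the counterpart of the independence of the lift in \eqref{eq:AG}.
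\end{Remark}

\subsection{Walls which are not coordinate walls}

\begin{Lemma}\label{t-expansion}
Let $\lambda(z)=\lambda(x)\tau+b'$ be a wall in $H_{\alpha,\beta}$. Then $Z_n^{\alpha,\beta}$ has a pole along it if and only if some coefficient of $\chi(Y_n,\cF_n)$, restricted to $\eps(u)=\beta$, has a pole along $\lambda(u)=b'$.
\end{Lemma}

\begin{proof}
Let $\Pi(u)$ be the product of the factors $1-e(\lambda'(u))$ which occur in the denominators $\Lambda_{-1}((T_\pi^\vee)^A)$. Let $u$ range over a bounded open subset of the hyperplane $\eps(u)=\beta$ which meets $\lambda(u)=b'$. For $\operatorname{Im}\tau$ large, the formulae in the preceding proof exhibit $\Pi\,C^{-n}Z_n^{\alpha,\beta}$ as a convergent Laurent series in $q^{1/N}$, with coefficients holomorphic in $u$. Its order of vanishing along $\lambda(u)=b'$ is the least of the orders of its coefficients. Since the wall is connected, the order of $Z_n^{\alpha,\beta}$ along it can be computed on this open part.
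\end{proof}

\begin{Corollary}\label{t-walls}
The poles of $Z_n^{\alpha,\beta}$ lie on coordinate walls, and $Z_n^{\alpha,\beta}$ is independent of $a_1,\dots,a_r$.
\end{Corollary}

\begin{proof}
Suppose that $\lambda(z)=b\tau+b'$ is not a coordinate wall, so that $\lambda\notin\Q\eps_i+\Q\eps$ for each $i$. Choose $x\in\Q^{3+r}$ with $\eps(x)=\alpha$ and $\lambda(x)=b$. No function $1-t_i^l$ vanishes identically on the locus $\eps(u)=\beta$, $\lambda(u)=b'$. By Proposition \ref{t-chi}(2) and Lemma \ref{t-expansion}, there is no pole along the wall.

For fixed $\tau$ and generic $\eps_i$, it follows that $Z_n^{\alpha,\beta}$ is an entire function of the $a_j$. Its absolute value is doubly periodic in each of them, by Proposition \ref{t-laws}(1). Hence it is constant.
\end{proof}

From now on we regard $Z_n^{\alpha,\beta}$ as a function of $(\eps_1,\eps_2,\eps_3)$ and $\tau$.

\section{The partition function}\label{sec:formula}

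\subsection{Laurent coefficients at points of finite order}

Let $x,x'\in\Q^3$, and suppose that $\alpha=\eps(x)$ and $\beta=\eps(x')$ lie in $\Zr$. Expanding first in $u_1$ and then in $u_2$, write
\[
 Z_n^{\alpha,\beta}\bigl(x\tau+x'+(u_1,u_2,-u_1-u_2),\tau\bigr)=\sum_iu_1^i\sum_jg^{ij}_{x,x'}(\tau)\,u_2^j .
\]
By Corollary \ref{t-walls}, the left side becomes holomorphic near $\{0\}\times\h$ on multiplication by a power of $u_1u_2(u_1+u_2)$. So each $g^{ij}_{x,x'}$ is holomorphic on $\h$.

\begin{Lemma}\label{t-cusp}
If $x_1=0$, then $g^{ij}_{x,x'}(\tau)$ is bounded as $\operatorname{Im}\tau\to\infty$.
\end{Lemma}

\begin{proof}
By Corollary \ref{t-walls} we are free to choose the $a_l$. We take $a_l=l\alpha\tau+a_l'$ for $1\le l\le r$, where the $a_l'$ are generic real constants. Put
\[
 \hat x=(x_1,x_2,x_3,\alpha,2\alpha,\dots,r\alpha),
\]
and write $s=\lambda(\hat x)$ for a weight $\lambda$. We claim that every summand $S_\pi^\alpha$ then has order zero in $q$.

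Let $B(s)=(\{s\}^2-\{s\})/2$, an even function of period $1$. By \eqref{eq:ell} and the product formula, $\sigma(u+s\tau,\tau)$ is $q^{B(s)-s^2/2}$ times a power series in a root of $q$ whose constant term is a nowhere vanishing function of $u$, times a further factor $1-e(u)$ if $s\in\Z$. Using Lemma \ref{t-anomaly} and \eqref{eq:T}, the order of $S_\pi^\alpha$ is therefore
\[
 \frac{\alpha D_\pi(\hat x)}2-\sum_{\lambda\in T_\pi}\Bigl(B(s)-\frac{s^2}2\Bigr)
 =-\sum_{\lambda\in T_\pi}B(s)
 =\sum_{\lambda\in P_\pi}\bigl(B(s+\alpha)-B(s)\bigr).
\]
The second term of \eqref{eq:P} contributes nothing to the last sum, because it is divisible by $1-t_1^{-1}$ and $x_1=0$. The first term contributes
\[
 \sum_{\lambda\in V_\pi}\ \sum_{l=1}^r\bigl(B(s-l\alpha+\alpha)-B(s-l\alpha)\bigr)
 =\sum_{\lambda\in V_\pi}\bigl(B(s)-B(s-r\alpha)\bigr)=0 .
\]
This proves the claim.

Consequently, after multiplication by a non-zero holomorphic function of $(u_1,u_2)$ alone, each summand is holomorphic in $u_1$, $u_2$ and a root of $q$ near the origin. Its Laurent coefficients in $u_1,u_2$ are then bounded.
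\end{proof}

\begin{Proposition}\label{t-weight}
Suppose that $x_1=x_1'=0$. Then $g^{ij}_{x,x'}$ is zero if $i+j<0$, and is constant if $i+j=0$.
\end{Proposition}

\begin{proof}
Let $SL_2(\Z)$ act on the row vector $(x,x')$ from the right. Proposition \ref{t-laws}(2) gives
\[
 g^{ij}_{x,x'}(\gamma\tau)=J^{i+j}\,g^{ij}_{(x,x')\gamma}(\tau).
\]
By Proposition \ref{t-laws}(1), the square of $g^{ij}_{x,x'}$ depends only on $x$ and $x'$ modulo $\Z^3$. It therefore transforms with weight $2(i+j)$ under a subgroup of finite index. The condition $x_1=x_1'=0$ is preserved by every $\gamma$, so Lemma \ref{t-cusp} shows that this square is bounded at every cusp. A holomorphic modular form of negative weight is zero, and one of weight zero is constant.
\end{proof}

\subsection{The formula}

The following result is proved in Section \ref{sec:walls}.

\begin{Proposition}\label{t-no-poles}
$Z_n^{\alpha,\beta}$ has no pole along any coordinate wall.
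\end{Proposition}

Granting it, we obtain our main result.

\begin{Theorem}\label{t-main}
For all $\alpha,\beta\in\Zr$ and $n\geq 0$, the function $Z_n^{\alpha,\beta}$ is constant. For $k\in\Z$ and $d=\gcd(k,r)$,
\[
 \sum_{n\ge0}Z_n^{0,k/r}\,v^n=M\bigl((-1)^{kr}v^{r/d}\bigr)^d .
\]
The same formula holds for $Z_n^{\alpha,\beta}$, with $k=\gcd(r\alpha,r\beta)$.
\end{Theorem}

\begin{proof}
By Corollary \ref{t-walls} and Proposition \ref{t-no-poles}, $Z_n^{\alpha,\beta}$ is holomorphic. By Proposition \ref{t-laws}(1) it is elliptic in the coordinates $\eps_1$ and $\eps_2$, so it depends only on $\tau$. It is thus equal to $g^{00}_{x,x'}$ with $x=(0,0,\alpha)$ and $x'=(0,0,\beta)$, which is constant by Proposition \ref{t-weight}. Proposition \ref{t-laws}(2) reduces the last assertion of the theorem to the case $\alpha=0$.

In that case we may compute the constant at $q=0$, where $\sigma(z,\tau)$ becomes $[e(z)]$, with $[y]=y^{1/2}-y^{-1/2}$. By \cite[Theorem A]{FMR}, the limit of $\sum_nZ_nv^n$ is $\Exp(F)$, where
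\[
 F=\frac{[\kappa^r]}{[\kappa]}\cdot\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3]}\cdot\frac1{\kappa^{r/2}+\kappa^{-r/2}-v-v^{-1}} .
\]
Here $\Exp(F)=\exp\bigl(\sum_{l\ge1}\psi_lF/l\bigr)$, and $\psi_l$ raises every variable to the $l$th power. Put $\kappa^{1/2}=e(k/2r)$. Then $\psi_lF$ vanishes unless $\kappa^l=1$, that is, unless $r/d$ divides $l$. If $\kappa^l=1$, write $\eta=\kappa^{l/2}=\pm1$, so that $\eta^r=(-1)^{kl}$. The first two factors of $\psi_lF$ are $r\eta^{r-1}$ and $-\eta$, and so
\[
 \psi_lF=r\,\frac{(-1)^{kl}v^l}{\bigl(1-(-1)^{kl}v^l\bigr)^2}.
\]
With $y=((-1)^kv)^{r/d}$, it follows that
\[
 \log\Exp(F)=d\sum_{j\ge1}\frac{y^j}{j(1-y^j)^2}=d\log M(y).
\]
It remains to note that $kr/d\equiv kr\pmod 2$: this is clear if $d$ is odd, and if $d$ is even then so is $k$.
\end{proof}

\begin{Remark}
The hypothesis on $\eps$ is necessary. For any fixed value of $\eps$,
\[
 Z_1=-\prod_{i=1}^3\frac{\sigma(\eps-\eps_i,\tau)}{\sigma(\eps_i,\tau)}\cdot\sum_{j=1}^r\prod_{l\ne j}\frac{\sigma(a_j-a_l+\eps,\tau)}{\sigma(a_j-a_l,\tau)} .
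\]
The sum tends to $[\kappa^r]/[\kappa]$ as $q\to0$. If $\kappa^r\ne1$ it is therefore not identically zero, and $Z_1$ has a pole along $\eps_1=\tau$. In particular $Z_1$ then depends on $\tau$.
\end{Remark}

\section{The coordinate walls}\label{sec:walls}

We turn to the proof of Proposition \ref{t-no-poles}. By symmetry it is enough to consider walls of the form $\eps_1=b\tau+b'$.

\subsection{The wall through the origin}

\begin{Lemma}\label{t-origin}
For all $n$ and all $\alpha,\beta\in\Zr$, the function $Z_n^{\alpha,\beta}$ has no pole along $\eps_1=0$.
\end{Lemma}

\begin{proof}
Suppose that it has a pole of order $p\ge1$. Using $\eps_1,\eps_2$ as coordinates, let $G(\eps_2,\tau)\neq0$ be the coefficient of $\eps_1^{-p}$. It is elliptic in $\eps_2$ by Proposition \ref{t-laws}(1), and its poles are points of finite order by Corollary \ref{t-walls}. Its Laurent coefficients at the point $x_2\tau+x_2'$ are the functions $g^{-p,j}_{x,x'}$, where
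\[
 x=(0,x_2,\alpha-x_2),\qquad x'=(0,x_2',\beta-x_2').
\]
By Proposition \ref{t-weight}, these vanish for $j\le0$. So $G$ has no poles, and it vanishes at $\eps_2=0$. Hence $G=0$, which is a contradiction.
\end{proof}

\subsection{Factorization}

A sequence of $\Z/2$-graded equivariant coherent sheaves $\cG_n$ on $\Sym^n\A^2$, with $\cG_0=\C$, is \emph{factorizable} if it has the following structure. Over the open set of disjoint pairs of cycles in $\Sym^n\A^2\times\Sym^{n'}\A^2$, the pull-back of $\cG_{n+n'}$ is equivariantly identified with $\cG_n\boxtimes\cG_{n'}$. These identifications are required to be associative, and to be commutative with the Koszul sign rule. We use the following case of \cite[Lemma 5.3.4]{Ok}; see also \cite{KR}.

\begin{Lemma}[Okounkov]\label{t-Ok}
If $(\cG_n)$ is factorizable, there is a class $\cG\in vK_\T(\A^2)[[v]]$ such that
\[
 \sum_{n\ge0}v^n\chi(\Sym^n\A^2,\cG_n)=\Exp\bigl(\chi(\A^2,\cG)\bigr).
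\]
In particular, the coefficients of $(1-t_1)(1-t_2)\chi(\A^2,\cG)$ are Laurent polynomials. \qed
\end{Lemma}

As usual, the $\cG_n$ may carry additional formal gradings, bounded below and with coherent graded pieces. The class $\cG$ is then constructed degree by degree, and it is a Laurent series in the grading variables.

Fix $\alpha\in\Zr$, and apply Section \ref{sec:trans} with
\[
 x=(0,0,\alpha,0,\dots,0).
\]
The group $A$ now acts trivially on $\A^2$ and on $W$. Define $F_n$ by
\begin{equation}\label{eq:exp}
 \sum_{n\ge0}v^n\chi(Y_n,\cF_n)=\Exp\Bigl(\sum_{n\ge1}v^nF_n\Bigr),
\end{equation}
where $\psi_l$ acts on $q$ as well as on $v$, the $t_i$ and the $w_j$.

\begin{Proposition}\label{t-fact}
Each coefficient of $F_n$, as a series in $q$, is a Laurent polynomial divided by $(1-t_1)(1-t_2)$ and by a product of factors $1-t_3^l$.
\end{Proposition}

\begin{proof}
A family of finite length sheaves on $\A^2$ whose support is divided into two disjoint parts splits canonically as a direct sum. So the pull-back of $\cM_{n+n'}$ to the space of disjoint pairs of cycles is the corresponding open substack of $\cM_n\times\cM_{n'}$. These identifications are equivariant, associative and commutative. They pass to the shifted cotangent stacks. They pass to the open subschemes $\Quot_n$, since a map onto a sum of sheaves with disjoint supports is surjective exactly when both its components are. Finally, they pass to the fixed loci $Y_n$.

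Under these identifications the complexes $V$, $P$ and $T$ become direct sums, and hence so do $P_s$ and $\cN_n$. Also $m=0$ for our choice of $x$, by \eqref{eq:P}. The functors $\Det$ and $\Sym^\bullet$ carry sums to tensor products, compatibly with the Koszul sign rule. Therefore $\cF_{n+n'}$ is identified with $\cF_n\boxtimes\cF_{n'}$, associatively and commutatively.

Let $f\colon Y_n\to\Sym^n\A^2$ be the support map on the underlying scheme, and put
\[
 \cG_n=\bigoplus_{i,j}R^jf_*\mathcal H^i(\cF_n),
\]
with parity $i+j$. Flat base change and the K\"unneth formula show that $(\cG_n)$ is factorizable, and $\chi(\cG_n)=\chi(Y_n,\cF_n)$. We grade $\cG_n$ by the exponents of $q$ and $t_3$. The map $f$ is the composite of a proper map to $\Sym^n\A^3$ with the projection to $\Sym^n\A^2$. So in each $q$-degree the $t_3$-degrees are bounded below, and the graded pieces are coherent.

By Lemma \ref{t-Ok}, each $q$-coefficient of $(1-t_1)(1-t_2)F_n$ is a Laurent series in $t_3$ whose coefficients are Laurent polynomials in the other variables. On the other hand, by \eqref{eq:exp} and Proposition \ref{t-chi}(2), it is a Laurent polynomial divided by factors $1-t_i^l$. Multiply it by those factors which involve $t_3$. The result is a Laurent polynomial in $t_3$ by the second description, and its coefficients are Laurent polynomials by the first.
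\end{proof}

\subsection{Proof of Proposition \ref{t-no-poles}}

Consider a wall $\eps_1=b\tau+b'$. Some $\gamma\in SL_2(\Z)$ makes the first entry of $(b,b')\gamma$ zero. By Proposition \ref{t-laws}(2) we may therefore suppose that $b=0$, at the cost of changing $(\alpha,\beta)$. Keep the choice of $x$ made above, and let $\ev_\beta$ denote the substitution
\[
 t_3=e(\beta)\,t_1^{-1}t_2^{-1}.
\]
We say that a series in $q$ is \emph{regular at $\zeta$} if none of its coefficients has a pole along $t_1=\zeta$. By Lemma \ref{t-expansion}, it suffices to show that $\ev_\beta\chi(Y_n,\cF_n)$ is regular at every root of unity.

Let $L_n$ be the coefficient of $v^n$ in the logarithm of \eqref{eq:exp}. Since $\ev_\beta\psi_l=\psi_l\ev_{l\beta}$, we have
\begin{equation}\label{eq:log}
 \ev_\beta L_n=\ev_\beta F_n+\sum_{l\mid n,\ l>1}\frac1l\,\psi_l\bigl(\ev_{l\beta}F_{n/l}\bigr).
\end{equation}
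We prove by induction on $n$, for all $\beta\in\Zr$ at once, that $\ev_\beta F_n$ is regular at every root of unity.

As $l\beta\in\Zr$, the inductive hypothesis shows that the sum on the right of \eqref{eq:log} is regular at every root of unity. Lemmas \ref{t-origin} and \ref{t-expansion} show that every $\ev_\beta\chi(Y_j,\cF_j)$ is regular at $1$. The series $\ev_\beta L_n$ is a polynomial in these, so it too is regular at $1$. Hence $\ev_\beta F_n$ is regular at $1$. It is regular at every other root of unity by Proposition \ref{t-fact}, since neither $1-t_2$ nor $\ev_\beta(1-t_3^l)$ vanishes identically on a locus $t_1=\zeta$. This finishes the induction.

By \eqref{eq:log}, each $\ev_\beta L_n$ is now regular at every root of unity. Exponentiating, so is each $\ev_\beta\chi(Y_n,\cF_n)$. This proves Proposition \ref{t-no-poles}, and with it Theorem \ref{t-main}. \qed

\begin{thebibliography}{BBPT}

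\bibitem[A]{Ando} M.~Ando, \emph{The sigma orientation for analytic circle-equivariant elliptic cohomology}, Geom. Topol. \textbf{7} (2003), 91--153.

\bibitem[AG]{AG} M.~Ando and J.~P.~C.~Greenlees, \emph{Circle-equivariant classifying spaces and the rational equivariant sigma genus}, Math. Z. \textbf{269} (2011), 1021--1104.

\bibitem[BR]{BR} S.~V.~Beentjes and A.~T.~Ricolfi, \emph{Virtual counts on Quot schemes and the higher rank local DT/PT correspondence}, Math. Res. Lett. \textbf{28} (2021).

\bibitem[BF]{BF} K.~Behrend and B.~Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory \textbf{2} (2008), 313--345.

\bibitem[BBPT]{BBPT} F.~Benini, G.~Bonelli, M.~Poggi and A.~Tanzini, \emph{Elliptic non-Abelian Donaldson--Thomas invariants of $\C^3$}, J. High Energy Phys. (2019), no.~7, 068.

\bibitem[BT]{BT} R.~Bott and C.~Taubes, \emph{On the rigidity theorems of Witten}, J. Amer. Math. Soc. \textbf{2} (1989), 137--186.

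\bibitem[FG]{FG} B.~Fantechi and L.~G\"ottsche, \emph{Riemann--Roch theorems and elliptic genus for virtually smooth schemes}, Geom. Topol. \textbf{14} (2010), 83--115.

\bibitem[FMR]{FMR} N.~Fasola, S.~Monavari and A.~T.~Ricolfi, \emph{Higher rank K-theoretic Donaldson--Thomas theory of points}, Forum Math. Sigma \textbf{9} (2021), e15.

\bibitem[H]{Hir} F.~Hirzebruch, \emph{Elliptic genera of level $N$ for complex manifolds}, in Differential geometrical methods in theoretical physics (Como, 1987), Kluwer, 1988, 37--63.

\bibitem[JT]{JT} Y.~Jiang and R.~P.~Thomas, \emph{Virtual signed Euler characteristics}, J. Algebraic Geom. \textbf{26} (2017), 379--397.

\bibitem[K]{Kinjo} T.~Kinjo, \emph{Dimensional reduction in cohomological Donaldson--Thomas theory}, Compos. Math. \textbf{158} (2022), 123--167.

\bibitem[KR]{KR} M.~Kool and J.~V.~Rennemo, \emph{Proof of a magnificent conjecture}, preprint, 2025.

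\bibitem[HL]{HLiu} H.~Liu, \emph{Invariance of elliptic genus under wall-crossing}, preprint, 2024.

\bibitem[KL]{KLiu} K.~Liu, \emph{On modular invariance and rigidity theorems}, J. Differential Geom. \textbf{41} (1995), 343--396.

\bibitem[O]{Ok} A.~Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, in Geometry of moduli spaces and representation theory, IAS/Park City Math. Ser. \textbf{24}, Amer. Math. Soc., 2017, 251--380.

\bibitem[Q]{Qu} F.~Qu, \emph{Virtual pullbacks in $K$-theory}, Ann. Inst. Fourier \textbf{68} (2018), 1609--1641.

\bibitem[R]{Rosu} I.~Rosu, \emph{Equivariant elliptic cohomology and rigidity}, Amer. J. Math. \textbf{123} (2001), 647--677.

\end{thebibliography}

\end{document}
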